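# Arbitrarily Many Unitary Amplitudes with the Same Cross-Section

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A scattering experiment at a fixed energy measures the modulus of the scattering amplitude. The phase problem asks how far unitarity then determines the amplitude itself. We show that there is no bound on the number of solutions, even among analytic amplitudes. We also find the exact threshold for uniqueness when the mean modulus of the amplitude is at most $1/2$.

For a function $u$ on $[-1,1]$, put $\langle u\rangle=\frac12\int_{-1}^1u\,dx$ and $u_l=\langle uP_l\rangle$, where $P_l$ is the Legendre polynomial. Convolution on the sphere is
$$(u*v)(\omega\cdot\omega')=\frac1{4\pi}\int_{S^2}u(\omega\cdot\xi)\,v(\xi\cdot\omega')\,d\xi .$$
By the Funk–Hecke formula $(u*v)_l=u_lv_l$, and in particular $\langle u*v\rangle=\langle u\rangle\langle v\rangle$. A rotation invariant scattering matrix $S=\mathrm{Id}+2if*$ is unitary if and only if
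$$\operatorname{Im}f=f*\bar f. \tag{1.1}$$
Equivalently, $f_l=e^{i\delta_l}\sin\delta_l$ with real phase shifts $\delta_l$. We call a continuous solution of (1.1) an *amplitude*, and $\sigma=|f|^2$ its *cross-section*. The amplitudes $f$ and $-\bar f$ always have the same cross-section and are counted as one. For $\sigma>0$, the Newton–Martin number is
$$\sin\mu=\max_{[-1,1]}\frac{\sqrt\sigma*\sqrt\sigma}{\sqrt\sigma}.$$
The notation is traditional, and the number may exceed one.

Newton [12] and Martin [10] studied existence and uniqueness for $\sin\mu<1$. Martin proved uniqueness for $\sin\mu<0.79$, and Gangal and Kupsch [6] reached $0.86$. Uniqueness is conjectured for all $\sin\mu<1$. In the other direction, Crichton [4] found two amplitudes with one cross-section, and Atkinson, Kok and de Roo [1] found pairs with infinitely many partial waves. Itzykson and Martin [7] proved that there are at most two solutions among entire, non-polynomial amplitudes. See [3, Chapter X] and [11] for accounts of the problem.

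To our knowledge two questions have remained open. The first is whether the bound of two holds in general. The second is how small $\sin\mu$ can be for an ambiguous cross-section. The lowest value we know of is about $1.67$, found numerically by Dersy, Schwartz and Zhiboedov [5]. Our main result is

**Theorem 1.1.** *Let $N\ge1$ and $\kappa>0$. There is a non-empty open set $\mathcal O$ of positive functions in $C([-1,1];\mathbb R)$ such that each $\sigma\in\mathcal O$ satisfies*
$$\sigma<\kappa,\qquad \sin\mu<1+\kappa,$$
*and is the cross-section of at least $N$ distinct amplitudes with $\operatorname{Re}f>0$ and $\operatorname{Im}f>0$. If $\sigma\in\mathcal O$ is real analytic, for instance a polynomial, these amplitudes are holomorphic in an ellipse with foci $\pm1$, and their phase shifts decay exponentially.*

Thus the bound of two fails, and the failure is stable under perturbation of the data. Our second result shows that $1+\kappa$ cannot be replaced by $1$.

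**Theorem 1.2.** *Let $\sigma>0$ be continuous, with $\sin\mu<1$ and $\langle\sqrt\sigma\rangle\le\frac12$. Then, up to $f\mapsto-\bar f$, at most one amplitude has cross-section $\sigma$.*

Among cross-sections with $\langle\sqrt\sigma\rangle\le\frac12$, the threshold for uniqueness is therefore exactly $\sin\mu=1$. We do not settle the uniqueness conjecture when $\langle\sqrt\sigma\rangle>\frac12$. We also make no claim about amplitudes with finitely many partial waves, or about an ellipse prescribed in advance.

The choice of the real part in Section 3 is motivated by Joshi and Sá Barreto [8, 9]. They compare two scattering matrices by computing the lead term of their difference as a weighted integral along circles, and they show that the tail of a perturbation governs the symbol of the scattering matrix. They use this to recover the tail. We instead choose the tail, so that the real part of the amplitude is positive as a function but has a negative symbol as an operator. The lead term of the difference of two unitary amplitudes then turns (1.1) into a finite system of nearly decoupled quadratic equations, which has many solutions. The role of the zeros of $\operatorname{Re}f$ in the phase problem goes back to [2, 7].

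## 2. Computing the Lead Term

In this section we parametrize small amplitudes by their real parts, and compare the imaginary parts of two of them. Write $\|u\|_1=\langle|u|\rangle$ and
$$k_u(x,y)=\frac1{2\pi}\int_0^{2\pi}u\Big(xy+\sqrt{1-x^2}\sqrt{1-y^2}\cos\phi\Big)\,d\phi .$$
This is the mean of $u$ along a circle on the sphere. In polar coordinates about $\omega'$ we find
$$(u*v)(x)=\langle k_u(x,\cdot)\,v\rangle,\qquad \|u*v\|_\infty\le\|u\|_\infty\|v\|_1. \tag{2.1}$$

**Proposition 2.1.** *Let $R,R'$ be real continuous functions bounded in modulus by $r\le\frac14$. There is a unique real continuous $I=I[R]$ with $\|I\|_\infty\le\frac14$ such that $R+iI$ is an amplitude. Moreover $\|I[R]\|_\infty\le2r^2$, and*
$$\|I[R]-I[R']\|_\infty\le3r\|R-R'\|_1, \tag{2.2}$$
$$\|I[R]-I[R']-(R+R')*(R-R')\|_\infty\le12r^3\|R-R'\|_1. \tag{2.3}$$

*Proof.* Convolution is commutative, so (1.1) reads
$$I=R*R+I*I. \tag{2.4}$$
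The right side maps the ball $\|I\|_\infty\le\frac14$ into itself with Lipschitz constant $\frac12$. This gives existence and uniqueness. The inequality $\|I\|_\infty\le r^2+\frac14\|I\|_\infty$ gives $\|I\|_\infty\le2r^2$.

Subtracting two copies of (2.4), we get
$$I-I'=(R+R')*(R-R')+(I+I')*(I-I').$$
The first term on the right is bounded by $2r\|R-R'\|_1$, and the second by $4r^2\|I-I'\|_\infty$. Since $4r^2\le\frac14$, we obtain (2.2), and then (2.3). ∎

## 3. Choosing the Symbol

We now choose the shape $g$ of the real part and solve the finite system to which the problem will reduce.

**Proposition 3.1.** *Let $N\ge3$, and let $x_1,\dots,x_N$ be distinct points of $[-\frac12,\frac12]$. There are a smooth function $g>0$ on $[-1,1]$ and numbers $\alpha_i>0$, $t_i\in\mathbb R$ such that, with $k_{ij}=k_g(x_i,x_j)$, the system*
$$\alpha_im_i^2+\sum_{j=1}^Nk_{ij}m_j=t_i,\qquad i=1,\dots,N, \tag{3.1}$$
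*has $N$ distinct solutions in $(0,\infty)^N$, at each of which $\operatorname{diag}(2\alpha_im_i)+(k_{ij})$ is invertible.*

The choice of $g$ comes from the symbol of the scattering matrix. At energy one, the principal symbol of $S-\mathrm{Id}$ for a potential $V$ is $(2i)^{-1}\int V(y+t\omega)\,dt$; see [8], and [13, Theorem 3.2] for this form. For a repulsive tail $V=c/r^2$, the operator $f*$ thus has symbol $-\pi c/(4|y|)$. Its leading singularity is a negative multiple of $(2-2x)^{-1/2}$, whose Legendre coefficients are $(2l+1)^{-1}$.

We damp this singularity at large $l$ and add a constant, which affects only $l=0$, to make the function positive. The properties we need are then proved directly.

*Proof.* For $\frac12<\rho<1$ put $\beta=1-\rho$, and let
$$q(x)=(1-2\rho x+\rho^2)^{-1/2}=\sum_{l\ge0}\rho^lP_l(x),\qquad g=\frac2\beta-q .$$
Since $q\le1/\beta$, we have $g>0$. Also $k_g=2/\beta-k_q$.

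We examine $k_q$ as $\rho\to1$. If $i\ne j$, the argument of $q$ in $k_q(x_i,x_j)$ stays away from $1$, so $k_q(x_i,x_j)=O(1)$. On the diagonal, put $s_i=(1-x_i^2)^{1/2}$ and $\Lambda=\pi^{-1}\log(1/\beta)$. Then
$$\lambda_i:=k_q(x_i,x_i)=\frac1\pi\int_0^\pi\frac{d\phi}{\big(\beta^2+4\rho s_i^2\sin^2(\phi/2)\big)^{1/2}}=\frac{\Lambda}{s_i}+O(1).$$

Take
$$\alpha_i=\frac{\lambda_i}3,\qquad t_i=\frac{2(N+1)}\beta-\frac{2\lambda_i}3 .$$
With an extra unknown $y$, the system (3.1) is equivalent to
$$\frac{\lambda_i}{3\Lambda}(m_i-1)(m_i-2)+y=\frac1\Lambda\sum_{j\ne i}k_q(x_i,x_j)m_j,\qquad \sum_jm_j-N-1=\frac{\beta\Lambda}2\,y. \tag{3.2}$$
As $\rho\to1$, the coefficients of this polynomial system converge to those of
$$\frac{(m_i-1)(m_i-2)}{3s_i}+y=0,\qquad\sum_jm_j=N+1 .$$
For each $\nu\in\{1,\dots,N\}$, the limit system has the solution $y=0$, $m_\nu=2$, and $m_j=1$ for $j\ne\nu$.

A vector $(\dot m,\dot y)$ in the kernel of the Jacobian at this solution satisfies
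$$\dot m_\nu=-3s_\nu\dot y,\qquad \dot m_j=3s_j\dot y\quad(j\ne\nu),\qquad \Big(\sum_{j\ne\nu}s_j-s_\nu\Big)\dot y=0 .$$
Since $N\ge3$ and $\sqrt3/2\le s_j\le1$, the last bracket is positive. So the kernel is trivial.

By the implicit function theorem, for $\rho$ near $1$ the system (3.2) has a non-degenerate solution near each of these $N$ points. Eliminating $y$ by the last equation preserves non-degeneracy, and the proposition follows. ∎

## 4. Constructing the Amplitudes

In this section we prove Theorem 1.1, apart from analyticity. We start with the real part $\epsilon g$ and cut it down to zero on short intervals around the $x_i$. The small real parts of the solutions on these intervals will obey (3.1) to leading order.

We may assume $N\ge3$. Fix the data of Proposition 3.1 and put
$$G=g*g>0,\qquad G_i=G(x_i),\qquad b_i=(\alpha_iG_i)^{-1/2},\qquad T_i=G_it_i .$$
Fix continuous functions $0\le\varphi_i\le1$ with disjoint supports and $\varphi_i=1$ near $x_i$. Let $T=\sum T_i\varphi_i$. From now on, constants depend only on these data, and $o(1)$ refers to $\epsilon\to0$.

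Let $J_i\subset D_i$ be closed intervals centred at $x_i$, with
$$\langle1_{J_i}\rangle=\epsilon b_i,\qquad\langle1_{D_i\setminus J_i}\rangle=\epsilon^2 .$$
Write $J=\bigcup J_i$ and $D=\bigcup D_i$. For small $\epsilon$ we have $\varphi_i=1$ on $D_i$. Choose a continuous $0\le\chi\le1$ which vanishes on $J$ and equals $1$ off $D$. Define
$$\tau=4\epsilon^4,\qquad R_*=\epsilon\chi g,\qquad I_*=I[R_*],\qquad\sigma_*=R_*^2+I_*^2+\tau^2T .$$

We look for amplitudes $f_z=R_z+iI_z$, where $z$ is real and continuous and
$$R_z=\big(R_*^2+\tau^2(T-z)\big)^{1/2},\qquad I_z=I[R_z].$$
If we put $F(z)=\tau^{-2}(I_z^2-I_*^2)$, then
$$|f_z|^2=\sigma_*+\tau^2\big(F(z)-z\big).$$
So $f_z$ has cross-section $\sigma_*+\tau^2p$ exactly when
$$z=F(z)-p. \tag{4.1}$$

We solve (4.1) in $C([-1,1];\mathbb R)$ with the norm
$$\|z\|=\max\Big(\sup_D|z|,\ \epsilon\|z\|_\infty\Big).$$
Fix one of the $N$ solutions $m$ of (3.1), and let
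$$z_i^0=T_i-\frac{m_i^2}{b_i^2}=G_i\sum_jk_{ij}m_j,\qquad z^0=\sum_iz_i^0\varphi_i,\qquad\mathcal B=\{\|z-z^0\|\le\eta\}.$$
Here $0<\eta\le\frac12\min_i(m_i/b_i)^2$ will be fixed below, independently of $\epsilon$.

For $z\in\mathcal B$, the function $T-z$ lies between two positive constants on $D$, and is $O(\epsilon^{-1})$ elsewhere. Hence, for small $\epsilon$, the function $R_z$ is positive and continuous, with
$$c\tau\le R_z\le C\epsilon\ \text{ on }D,\qquad R_z=\epsilon g+O(\epsilon^6)\ \text{ off }D. \tag{4.2}$$
Thus Proposition 2.1 applies with $r=C\epsilon$, and $F$ is defined on $\mathcal B$.

Let $\operatorname{av}_j$ denote the average over $J_j$. The lead term of $F$ is
$$F_0(z)=\sum_i\varphi_i\,G_i\sum_jk_{ij}\,b_j\operatorname{av}_j\sqrt{T_j-z},$$
in the following sense.

**Proposition 4.1.** *Uniformly for $z,z'\in\mathcal B$,*
$$\|(F-F_0)(z)\|=o(1),\qquad\|(F-F_0)(z)-(F-F_0)(z')\|\le o(1)\,\|z-z'\| .$$

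*Proof.* Note that $R_T=R_*$ and $F(T)=F_0(T)=0$. We can therefore prove both estimates at once. Let $z\in\mathcal B$, and take either $z'\in\mathcal B$ and $d=\|z-z'\|$, or $z'=T$ and $d=1$.

We have $R_z-R_{z'}=\tau^2(z'-z)/(R_z+R_{z'})$. On $D$ the denominator is at least $c\tau$, and $|z-z'|\le Cd$. Off $D$ the denominator is at least $c\epsilon$, and $|z-z'|\le Cd/\epsilon$. Hence
$$|R_z-R_{z'}|\le C\tau d\ \text{ on }D,\qquad|R_z-R_{z'}|\le C\tau\epsilon^2d\ \text{ off }D .$$
It follows that
$$\|R_z-R_{z'}\|_1\le C\tau\epsilon d,\qquad\|(1-1_J)(R_z-R_{z'})\|_1\le C\tau\epsilon^2d. \tag{4.3}$$
On $J_j$ we have exactly
$$R_z-R_{z'}=\tau\Big(\sqrt{T_j-z}-\sqrt{T_j-z'}\Big). \tag{4.4}$$

Next, $\|R_z-\epsilon g\|_1=O(\epsilon^2)$ by (4.2), and $I[\epsilon g]=\epsilon^2G+O(\epsilon^4)$ by (2.4). So (2.2) gives
$$I_z=\epsilon^2\big(G+O(\epsilon)\big) \tag{4.5}$$
uniformly on $[-1,1]$. The same holds for $I_{z'}$, also when $z'=T$.

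Now
$$F(z)-F(z')=\tau^{-2}(I_z+I_{z'})(I_z-I_{z'}). \tag{4.6}$$
By (2.2), (4.3) and (4.5), this is bounded everywhere by $C\tau^{-2}\cdot\epsilon^2\cdot\epsilon\cdot\tau\epsilon d\le Cd$. Also $\|F_0(z)-F_0(z')\|_\infty\le Cd$. The second entry in the norm therefore contributes only $O(\epsilon d)$, and it remains to work on $D$.

Let $x\in D_i$ and $y\in J_j$. In the integral defining $k_u(x,y)$, the coefficient of $\cos\phi$ is bounded below. The set of $\phi$ for which the argument of $u$ lies in $D$ thus has measure $O(\epsilon^{1/2})$. By (4.2), the corresponding bounds for $R_*$, and the continuity of $k_g$,
$$k_{R_z+R_{z'}}(x,y)=2\epsilon\big(k_{ij}+o(1)\big).$$

We insert this in (2.1) and (2.3). By (4.3), the integral over the complement of $J$ is $O(\tau\epsilon^3d)$, and the remainder in (2.3) is $O(\tau\epsilon^4d)$. Using (4.4), we obtain on $D_i$
$$I_z-I_{z'}=2\tau\epsilon^2\Big(\sum_jk_{ij}b_j\operatorname{av}_j\big(\sqrt{T_j-z}-\sqrt{T_j-z'}\big)+o(1)\,d\Big).$$
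By (4.5), $I_z+I_{z'}=2\epsilon^2(G_i+o(1))$ on $D_i$. Since $\tau=4\epsilon^4$, formula (4.6) now gives
$$F(z)-F(z')=F_0(z)-F_0(z')+o(1)\,d\quad\text{on }D .$$
This proves the proposition. ∎

We can now solve (4.1). By the definition of $z^0$ we have $F_0(z^0)=z^0$. The derivative $A$ of $F_0$ at $z^0$ is
$$Av=\sum_{i,j}\varphi_i\,\mathsf A_{ij}\operatorname{av}_jv,\qquad\mathsf A_{ij}=-\frac{G_ik_{ij}}{2\alpha_jG_jm_j}.$$
The matrix
$$1-\mathsf A=\operatorname{diag}(G_i)\,\big[\operatorname{diag}(2\alpha_im_i)+(k_{ij})\big]\operatorname{diag}(2\alpha_iG_im_i)^{-1}$$
is invertible by Proposition 3.1, and does not depend on $\epsilon$. Since $\operatorname{av}_j\varphi_i$ is $1$ for $i=j$ and $0$ otherwise,
$$(1-A)^{-1}v=v+\sum_{i,j}\varphi_i\big((1-\mathsf A)^{-1}\mathsf A\big)_{ij}\operatorname{av}_jv .$$
This operator is bounded uniformly in $\epsilon$. The square root has bounded second derivative on the range in question, so $F_0-A$ has Lipschitz constant at most $C\eta$ on $\mathcal B$.

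The solutions of (4.1) are the fixed points of
$$\Theta(z)=z^0+(1-A)^{-1}\big(F(z)-p-z^0-A(z-z^0)\big).$$
By Proposition 4.1, $\Theta$ has Lipschitz constant at most $C(\eta+o(1))$ on $\mathcal B$, and
$$\|\Theta(z^0)-z^0\|\le C\big(o(1)+\|p\|_\infty\big).$$
Choose first $\eta$ and then $\epsilon$ small. There is then $p_0>0$ such that $\Theta$ is a contraction of $\mathcal B$ into itself whenever $\|p\|_\infty<p_0$.

We make these choices for all $N$ solutions of (3.1) at once. The functions $\sigma_*$ and $F$ do not depend on which solution is used. The $N$ vectors $(z_i^0)_i$ are distinct, so for small $\eta$ the $N$ balls are disjoint. Since $R_z$ determines $z$, each $\sigma$ in the open set
$$\mathcal O=\{\sigma_*+\tau^2p:\ \|p\|_\infty<p_0\}$$
is the cross-section of $N$ distinct amplitudes. By (4.2) and (4.5), their real and imaginary parts are positive and $0<\sigma\le C\epsilon^2$.

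It remains to bound $\sin\mu$. Let $R+iI$ be one of these amplitudes and put $a=\sqrt\sigma$, so that $I\le a\le R+I$. We have $R\le C\epsilon$ and $c\epsilon^2\le I\le C\epsilon^2$. By (2.4),
$$a*a\le R*R+I*I+2R*I\le I+C\epsilon^3\le(1+C\epsilon)\,a .$$
For small $\epsilon$ this gives $\sigma<\kappa$ and $\sin\mu<1+\kappa$.

## 5. Proving Analyticity

In this section we finish the proof of Theorem 1.1. At large angular momentum, (2.4) makes the imaginary part of lower order than the real part, so the high partial waves are fixed by a contraction. Arguments of this kind appear in [1, 2].

**Proposition 5.1.** *Let $f=R+iI$ be an amplitude with $R>0$, and suppose $\sigma=|f|^2$ is real analytic near $[-1,1]$. Then $\sum(2l+1)|f_l|s^l<\infty$ for some $s>1$.*

The Legendre series of $f$ then converges in the ellipse with foci $\pm1$ whose semi-axes have sum $s$. Since $|f_l|=|\sin\delta_l|$, the phase shifts, taken in $(-\pi/2,\pi/2]$, decay exponentially.

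*Proof.* For $s\ge1$, let $W_s$ be the space of Legendre series with
$$|u|_s=\sum_l(2l+1)|u_l|s^l<\infty .$$
By Adams' linearization formula, $P_lP_m$ is a convex combination of the $P_k$ with $k\le l+m$. So $W_s$ is a Banach algebra under pointwise multiplication. A function analytic near $[-1,1]$ lies in some $W_s$ with $s>1$, and then $|u|_s\to|u|_1$ as $s\downarrow1$.

Polynomials are dense in $W_1$, and $|P_l|_1=1$. A character of $W_1$ is therefore evaluation at a point $x_0\in\mathbb C$ for which $P_l(x_0)$ is bounded in $l$. This forces $x_0\in[-1,1]$. By the holomorphic functional calculus, real powers of a positive element of $W_1$ belong to $W_1$.

Unitarity gives $I_l=|f_l|^2$, so $|I|_1=\langle\sigma\rangle<\infty$. Hence $R=(\sigma-I^2)^{1/2}$ and $R^{-2}$ belong to $W_1$. Put
$$B=1+|I|_1+|R|_1+|R^{-2}|_1 .$$

Let $\Pi$ be the projection onto the terms with $l>L$, and set
$$v=\Pi I,\qquad P=I-v,\qquad Q=\sigma-P^2 .$$
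As $L\to\infty$ we have $v\to0$ and $Q\to R^2$ in $W_1$. So for large $L$ the analytic function $Q$ is positive, and $P$, $Q^{1/2}$, $Q^{-1}$ have norm less than $B$ in $W_1$. For each such $L$, the same bounds hold in $W_s$ for some $s=s(L)>1$.

In either space, consider the ball of functions $w=\Pi w$ of norm at most $(6B^2)^{-1}$. There $Q^{-1}(2Pw+w^2)$ has norm at most $\frac12$. The binomial series therefore defines
$$\mathcal R(w)=Q^{1/2}\big(1-Q^{-1}(2Pw+w^2)\big)^{1/2},$$
which is bounded and Lipschitz on the ball, with constants depending only on $B$. Directly from the definition of the norm,
$$|\Pi(u*u')|_s\le\frac{|u|_s\,|u'|_s}{2L+3}.$$
For large $L$, the map
$$w\mapsto\Pi\big(\mathcal R(w)*\mathcal R(w)+w*w\big)$$
is thus a contraction of the ball into itself, both in $W_1$ and in $W_{s(L)}$. The second ball is contained in the first, so the two fixed points coincide.

For large $L$ the function $v$ lies in the first ball, and $\mathcal R(v)=R$ because both are positive. By (2.4), $v$ is the fixed point. Hence $I=P+v$ and $R=\mathcal R(v)$ belong to $W_{s(L)}$. ∎

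## 6. Proving Uniqueness Below the Threshold

In this section we prove Theorem 1.2, by applying the Cauchy–Schwarz inequality to half the phases.

Let $a=\sqrt\sigma$, and let $f,f'$ be amplitudes of modulus $a$. By (1.1), $|\operatorname{Im}f|\le a*a<a$, so $\operatorname{Re}f$ never vanishes. The same holds for $f'$. After applying $f\mapsto-\bar f$ if necessary, both real parts are positive, and we can write
$$f=ia\,e^{-i\psi},\qquad f'=ia\,e^{-i\psi'},$$
with $\psi,\psi'$ continuous and taking values in $(0,\pi)$.

Fix $x=\omega\cdot\omega'$. For a function $u$, put $\Delta u(\xi)=u(\omega\cdot\xi)-u(\xi\cdot\omega')$. The measure
$$dw=\frac{a(\omega\cdot\xi)\,a(\xi\cdot\omega')}{4\pi\,a(x)}\,d\xi$$
has mass $W=(a*a)(x)/a(x)<1$, and (1.1) says
$$\cos\psi(x)=\int\cos\Delta\psi\,dw,\qquad\cos\psi'(x)=\int\cos\Delta\psi'\,dw .$$

Adjoin two atoms, each of mass $(1-W)/2$. Set $\Delta\psi=\Delta\psi'=0$ at one of them and $\Delta\psi=\Delta\psi'=\pi$ at the other. We obtain a probability measure for which both identities still hold. Writing $\mathbb E$ for its expectation, we deduce
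$$\cos^2\frac{\psi(x)}2=\mathbb E\cos^2\frac{\Delta\psi}2,\qquad\sin^2\frac{\psi(x)}2=\mathbb E\sin^2\frac{\Delta\psi}2,$$
and likewise for $\psi'$.

Let $\vartheta=(\psi-\psi')/2$. The sines and cosines of $\psi/2$ and $\psi'/2$ are positive, so the Cauchy–Schwarz inequality gives
$$
\begin{aligned}
\cos\vartheta(x)&=\cos\frac{\psi(x)}2\cos\frac{\psi'(x)}2+\sin\frac{\psi(x)}2\sin\frac{\psi'(x)}2\\
&\ge\mathbb E\cos\frac{\Delta\psi-\Delta\psi'}2=1-W+\int\cos\Delta\vartheta\,dw .
\end{aligned}
$$
Multiplying by $a(x)$ and putting $h=ae^{i\vartheta}$, we get
$$\operatorname{Re}h\ge a-a*a+h*\bar h\quad\text{on }[-1,1].$$

We average this inequality. With $M=\langle a\rangle$ and $c=\langle a\cos\vartheta\rangle\le M$, it yields
$$c\ge M-M^2+|\langle h\rangle|^2\ge M-M^2+c^2,$$
that is,
$$(M-c)(M+c-1)\ge0 .$$
If $c<M$, then $M+c-1<2M-1\le0$, which contradicts this. So $c=M$. Since $a>0$ and $\vartheta$ is continuous with $|\vartheta|<\pi/2$, it follows that $\vartheta=0$. Thus $f=f'$, and Theorem 1.2 is proved. ∎
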